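\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{conj}[subsection]{Conjecture}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fp}{\bar{\mathbb F}_p}
\newcommand{\bir}{\dashrightarrow}

\title[A fixed point proof of Iitaka's conjecture for $3$-folds]{A fixed point proof of Iitaka's $C_{n,m}$ conjecture for $3$-folds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Iitaka's conjecture for $3$-folds over $\Fp$, $p>3$, without the minimal model program for $3$-folds. Pluricanonical forms are obtained by solving fixed point equations for the Cartier operator. The same equations settle the case of smooth generic fibres of general type, in every dimension and every positive characteristic.
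\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Iitaka's conjecture}
The Kodaira dimension $\kappa(L)$ of a $\Q$-Cartier divisor $L$ on a normal projective variety is the largest dimension of the image of a map given by one of the systems $|mL|$, $m>0$. It is $-\infty$ if they are all empty. By a contraction we mean a projective morphism $f\colon X\to Z$ with $f_*\OO_X=\OO_Z$.

\begin{conj}[$C_{n,m}$]\label{conj}
Over an algebraically closed field $k$, consider smooth projective varieties $X$ and $Z$, with $\dim X=n$ and $\dim Z=m$, and a contraction $f\colon X\to Z$ with smooth generic fibre $F$. Then
$$
\kappa(K_X)\ge \kappa(K_F)+\kappa(K_Z).
$$
\end{conj}

In characteristic zero, the classical results include those of Viehweg \cite{Vi}, Kawamata \cite{Ka} and Koll\'ar \cite{Ko}, and a proof of the whole conjecture appears in the recent preprint \cite{OA}. In characteristic $p$ the inequality can fail when $F$ is not smooth \cite{CEKZ}. Chen and Zhang \cite{CZ} proved $C_{n,n-1}$. Birkar, Chen and Zhang \cite{BCZ} proved $C_{3,1}$ over $\Fp$ for $p>5$, and Ejiri \cite{Ej} and Ejiri and Zhang \cite{EZ} extended this to all algebraically closed fields of characteristic $p>5$.

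We give a new proof of the main theorem of \cite{BCZ}, which also covers $p=5$.

\begin{thm}\label{t-main}
If $k=\Fp$ and $p>3$, then $C_{3,m}$ is true for every $m$.
\end{thm}

The proofs of $C_{3,1}$ in \cite{BCZ} and \cite{EZ} rest on the minimal model program for $3$-folds, abundance for log surfaces, semi-positivity theorems, and the results of \cite{CZ}. We use none of these. The main results we quote are Fujita vanishing, the classification of surfaces, Zariski decomposition, principalisation of ideals on smooth $3$-folds, and Atiyah's description of bundles on an elliptic curve.

\subsection*{Fixed points of the Cartier operator}
All cases of Theorem \ref{t-main} but one follow at once from the next two theorems. To our knowledge they are new in this generality.

\begin{thm}\label{t-big}
Conjecture \ref{conj} is true whenever $k$ has characteristic $p>0$ and $K_F$ is big.
\end{thm}

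\begin{thm}\label{t-cy}
In the setting of Conjecture \ref{conj}, let $k$ have characteristic $p>0$. Suppose the geometric generic fibre has a birational morphism onto a smooth projective variety $W$ such that $rK_W\sim 0$ for some $r$ prime to $p$. Then $\kappa(K_{X/Z})\ge 0$ and $\kappa(K_X)\ge\kappa(K_Z)$.
\end{thm}

The idea is as follows. Let $T$ be the Cartier operator of the geometric generic fibre, iterated so that it extracts $q$-th roots. We look for a tuple $u$ of pluricanonical forms on this fibre with
$$
u=T(\Phi(u)),
$$
where $\Phi$ is a tuple of polynomials of degree $a<q$. If $\Phi$ has coefficients in $k$, then $\|u\|^q\le\|u\|^a$ along every divisor of $X$. So $u$ has no poles, and it gives sections on a finite cover of $X$. If instead the coefficients may be algebraic functions on $Z$, then good solutions are easy to write down. A dimension count shows that solutions of the first kind are Zariski dense among those of the second kind. For Theorem \ref{t-cy} we use an eigenvalue version of the equation.

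Combining $T$ with multiplication of sections is the method of Patakfalvi \cite{Pa} and Ejiri \cite{Ej}, and the self-improving estimate is of the kind used by Viehweg \cite{Vi} and by Popa and Schnell \cite{PS}. The closest earlier results are \cite{CZ}, for relative dimension one; \cite[Theorem 1.4]{Ej} and \cite{Ej2}, which give Theorem \ref{t-big} under extra hypotheses on the base and on the canonical ring of the fibre; and \cite[Theorem 3.2]{EZ}, a version of Theorem \ref{t-cy} over an elliptic curve whose proof uses the same multiplication and trace maps as ours. Linear fixed point equations for Frobenius are classical, see \cite{LS}. Over $\mathbb C$, Fu and Xiao \cite{FX1,FX2} study direct images through metrics fixed by an integral operator, and our equation can be seen as an algebraic counterpart of theirs.

\subsection*{Fibrations by elliptic surfaces}
In the remaining case $F$ is a surface with $\kappa(K_F)=1$. As in \cite{BCZ} and \cite{EZ} we pass to the base of the relative Iitaka fibration, which is a surface. There a Zariski decomposition takes the place of a minimal model of $X$. The hypothesis $k=\Fp$ enters only through Lemma \ref{l-ell}, when $Z$ is an elliptic curve. We do not reprove this last case over the larger fields allowed in \cite{EZ}.

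\section{Preliminaries}

\subsection{Notation}
Throughout, $f\colon X\to Z$ is as in Conjecture \ref{conj}, $k$ has characteristic $p>0$, and $q>1$ is a power of $p$. Put $K=k(Z)$ and $\bar F=F\times_K\bar K$. This is a smooth projective variety over $\bar K$. Its function field $\Lambda=k(X)\otimes_K\bar K$ is algebraic over $k(X)$. The divisor $K_{X/Z}=K_X-f^*K_Z$ restricts to $K_{\bar F}$. For a divisor $L$ on $X$ we write
$$
V(L)=H^0(\bar F,L|_{\bar F}).
$$
We use freely that the Kodaira dimension of a divisor does not change under pullback by a finite surjection of normal projective varieties \cite[Theorem 10.5]{Ii}.

\subsection{Integral sections}\label{ss-int}
Let $s\in V(L)$ and let $Q$ be a prime divisor on $X$. Trivialising $L$ at the generic point of $Q$ turns $s$ into an element of $\Lambda$. We call $s$ \emph{integral} if this element is integral over $\OO_{X,Q}$ for every $Q$. The condition is automatic for those $Q$ which dominate $Z$. The integral sections form a vector space $I(L)\subseteq V(L)$ over $k$.

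Finitely many integral sections are defined over a common finite extension $K'$ of $K$. If $\sigma\colon X'\to X$ is the normalisation of $X$ in $k(X)\otimes_KK'$, then they are global sections of $\sigma^*L$.

\begin{lem}\label{l-kappa}
Let $r>0$ and let $s_0,\dots,s_d\in I(rK_{X/Z})$ be nonzero sections such that $s_1/s_0,\dots,s_d/s_0$ are algebraically independent over $\bar K$. Then $\kappa(K_{X/Z})\ge d$ and $\kappa(K_X)\ge d+\kappa(K_Z)$.
\end{lem}
\begin{proof}
Take $\sigma$ as above. Then $\kappa(K_{X/Z})=\kappa(\sigma^*K_{X/Z})\ge d$. Suppose $e=\kappa(K_Z)\ge0$, and choose $l>0$ and $t_0,\dots,t_e\in H^0(Z,lrK_Z)$ with the $t_j/t_0$, $j\ge1$, algebraically independent over $k$. The products $s_i^lt_j$ are sections of $\sigma^*(lrK_X)$, and their ratios generate a field of transcendence degree $d+e$ over $k$.
\end{proof}

\subsection{The Cartier operator}\label{ss-cartier}
On a smooth variety over a perfect field, the trace of the $q$-th power Frobenius is an additive, locally surjective operator $T$ on top forms \cite[\S1.3]{BK}. In \'etale coordinates $x_i$, and for exponents $0\le\beta_i<q$, it is given by
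\begin{equation}\label{e-cartier}
T(\varphi^qx^\beta\,dx)=
\begin{cases}
\varphi\,dx&\text{if all }\beta_i=q-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We write $T$ for this operator on $\bar F$, and $T_X$ for the one on $X$. Twisting by $L-K_{X/Z}$ gives additive maps
$$
T\colon V\bigl(qL-(q-1)K_{X/Z}\bigr)\to V(L)
$$
such that $T(s^qy)=sT(y)$ for any section $s$ of any line bundle on $\bar F$. In particular $T(cy)=c^{1/q}T(y)$ for $c\in\bar K$.

We fix a very ample divisor $A$ on $X$ with the following properties.
\begin{itemize}
\item[(a)] $V(A)$ has a basis $v=(v_1,\dots,v_N)$ with $v_i\in H^0(X,A)$.
\item[(b)] $V(A)$ generates the ring $\bigoplus_{j\ge0}V(jA)$.
\item[(c)] For each $q$ there are $y_i\in V(qA-(q-1)K_{X/Z})$ with $T(y_i)=v_i$.
\end{itemize}
Any large multiple of an ample divisor will do. For (a) and (b) this follows from Serre's theorems. For (c), let $\mathcal B$ be the kernel of the $p$-th power trace on $\bar F$, a coherent sheaf, and put $A'=A-K_{X/Z}$. Fujita's vanishing theorem \cite{Fu} says that $H^1(\mathcal B\otimes\mathcal H\otimes\mathcal N)=0$ for one ample line bundle $\mathcal H$ and all nef line bundles $\mathcal N$. So for large $A$ we have $H^1(\bar F,\mathcal B(p^jA'))=0$ for all $j\ge0$. Hence the traces
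$$
V(K_{X/Z}+p^{j+1}A')\to V(K_{X/Z}+p^jA')
$$
are onto, and $T$ is a composite of these.

\subsection{Norms}
A \emph{place} will mean a prime divisor $Q$ on $X$ not dominating $Z$, together with an extension $|\cdot|$ to $\Lambda$ of the $Q$-adic absolute value of $k(X)$. Given a place, put
$$
\|x\|=\inf\Bigl\{\max_i|c_i|\ :\ x=\sum_i c_i\varphi_i,\ \ c_i\in\bar K,\ \varphi_i\in\OO_{X,Q}\Bigr\}
$$
for $x\in\Lambda$. This is finite. Indeed, some nonzero element of $K$ vanishes along $Q$, so $K\cdot\OO_{X,Q}=k(X)$. We define $|s|$ and $\|s\|$ for $s\in V(L)$ by trivialising $L$ at $Q$; the choice of trivialisation does not matter. Clearly
$$
|s|\le\|s\|,\qquad \|s+s'\|\le\max(\|s\|,\|s'\|),\qquad \|ss'\|\le\|s\|\,\|s'\|,
$$
and $\|s\|\le1$ for $s\in H^0(X,L)$. By the valuative criterion for integrality, $s$ is integral if $|s|\le1$ at every place.

\begin{lem}\label{l-norm}
At every place, $\|T(y)\|^q\le\|y\|$.
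\end{lem}
\begin{proof}
After trivialising $L-K_{X/Z}$ at $Q$, we may regard $y$ as a rational top form on $\bar F$. As $T(\sum c_i\theta_i)=\sum c_i^{1/q}T(\theta_i)$, it suffices to show that $\|T(\theta)\|\le1$ for each rational section $\theta$ of $\omega_{X/Z}$ which is regular at $Q$.

Choose \'etale coordinates $z_1,\dots,z_m$ on $Z$ at the image of the generic point of $Q$, so that $|z_j|\le1$. Identify $\omega_{X/Z}$ with $\omega_X$ at $Q$ by wedging with $dz$. Then
$$
T(\theta)=\sum_{\alpha\in\{0,\dots,q-1\}^m}z^{\alpha/q}\;T_X\bigl((z_1\cdots z_m)^{q-1}z^{-\alpha}\,\theta\bigr).
$$
To see this, take a separating transcendence basis $x$ of $k(X)/K$. Every $\theta$ is a sum of forms $\varphi^qz^\gamma x^\beta dx$ with $\varphi\in k(X)$ and $0\le\beta_i,\gamma_j<q$. By \eqref{e-cartier}, both sides send such a form to $z^{\gamma/q}\varphi\,dx$ if all $\beta_i=q-1$, and to $0$ otherwise. Since $T_X$ preserves forms regular at $Q$, the formula gives $\|T(\theta)\|\le1$.
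\end{proof}

\subsection{Surfaces}\label{ss-surf}
Let $S$ be a smooth projective surface over an algebraically closed field of characteristic $p>3$. We need the following standard facts; see \cite{Mu,BM,Ba} for the first two and \cite[Theorem 14.14]{Ba} for the third.
\begin{itemize}
\item[(1)] If $\kappa(K_S)=0$, then $\chi(\OO_S)\ge0$, and the minimal model $W$ of $S$ has $12K_W\sim0$.
\item[(2)] If $\kappa(K_S)=1$, then for sufficiently divisible $l$ the system $|lK_S|$ defines a contraction onto a smooth curve, whose generic fibre is smooth of genus one.
\item[(3)] A pseudo-effective $\Q$-divisor on $S$ has a Zariski decomposition $P+R$ into $\Q$-divisors. Here $P$ is nef, $R\ge0$, $P\cdot R=0$, and the components of $R$ have negative definite intersection matrix.
\end{itemize}
On a regular surface, if distinct proper curves $E_i$ have negative definite intersection matrix and $H\cdot E_i\ge0$ for all $i$, then there are rational $e_j\ge0$ such that $(H+\sum e_jE_j)\cdot E_i=0$ for all $i$. By Zariski's lemma \cite[Theorem 9.1.23]{Li}, any proper subset of the components of a connected fibre over a discrete valuation ring has negative definite intersection matrix.

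\subsection{Bundles on elliptic curves}
The following is a variant of an argument in \cite[\S5]{BCZ}.

\begin{lem}\label{l-ell}
Let $\mathcal E$ be a vector bundle of rank $\ge2$ and degree $\ge0$ on an elliptic curve over $\Fp$. Then $h^0([l]^*\mathcal E)\ge2$ for some $l>0$, where $[l]$ is multiplication by $l$.
\end{lem}
\begin{proof}
If $\mathcal E$ contains a bundle of positive degree, take $l=2$ and apply Riemann--Roch. Otherwise $\mathcal E$ is semistable of degree zero, so it is a successive extension of line bundles of degree zero \cite{At}. Over $\Fp$ these are torsion. Hence some $[l]^*\mathcal E$ contains an extension of $\OO$ by $\OO$. This splits after pulling back by $[p]$, which acts as zero on $H^1(\OO)$.
\end{proof}

\section{Fixed points of the Cartier operator}

In this section $r$ is a positive integer prime to $p$. We choose $q\equiv1 \pmod r$ and put
$$
b=(q-1)/r,\qquad a=q-b,
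$$
so that $0<a,b<q$. The sections $v_i$ and $y_i$ are those of \ref{ss-cartier}.

\subsection{Fibres of general type}
The next result is used with $\epsilon=0$ for Theorem \ref{t-big}, and with $\epsilon=1$ in Section \ref{s-ell}.

\begin{prop}\label{p-fixed}
Let $L=rK_{X/Z}+\epsilon A$ with $\epsilon\in\{0,1\}$. For every $s\in V(L-A)$, the $\bar K$-span of $I(L)$ contains $s\cdot V(A)$.
\end{prop}
\begin{proof}
Consider the equations
\begin{equation}\label{e-fixed}
u_i=T\bigl(\Phi_i(u,v)\bigr),\qquad i=1,\dots,N,
\end{equation}
in $u\in V(L)^N$, where each $\Phi_i$ is a polynomial, homogeneous of degree $a$ in $u$ and of degree $\epsilon b$ in $v$. They make sense because $aL+\epsilon bA=qL-(q-1)K_{X/Z}$. Let $t\in\bar K^M$ be the list of all coefficients of the $\Phi_i$, and let $S\subseteq V(L)^N\times\bar K^M$ be the set of pairs $(u,t)$ satisfying \eqref{e-fixed}.

\emph{Step 1. If $(u,t)\in S$ and $t\in k^M$, then the $u_i$ are integral.}
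Fix a place and put $\mu=\max_i\|u_i\|$. The $v_i$ and the coefficients of the $\Phi_i$ have norm at most $1$, so Lemma \ref{l-norm} gives $\mu^q\le\mu^a$. Hence $\mu\le1$.

\emph{Step 2. The pairs with $t\in k^M$ are Zariski dense in $S$.}
Let $x_1,\dots,x_e$ be the coordinates of the $u_i$ in a basis of $V(L)$. Take coordinates in \eqref{e-fixed} and raise them to the $q$-th power. Since $T$ is additive and $T(cy)=c^{1/q}T(y)$, we find that $S$ is defined by $e$ equations
$$
x_j^q=\psi_j(x,t),
$$
where the $\psi_j$ are polynomials over $\bar K$, homogeneous of degree $a<q$ in $x$. So the monomials in $x$ with all exponents $<q$ generate the coordinate ring of $S$ as a $\bar K[t]$-module, and $S\to\bar K^M$ is finite. Every irreducible component of $S$ has dimension at least $M$, by Krull's theorem, and therefore maps onto $\bar K^M$. Thus the image of any nonempty open subset of $S$ contains a nonempty open subset of $\bar K^M$. This meets $k^M$ because $k$ is infinite.

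\emph{Step 3. There is $t\in\bar K^M$ with $(sv,t)\in S$.}
As $rb=q-1$, the section $s^by_i$ lies in $V((a+\epsilon b)A)$. By \ref{ss-cartier}(b) we can write $s^by_i=\Phi_i(v,v)$ with $\Phi_i$ of the required degrees. Then
$$
T\bigl(\Phi_i(sv,v)\bigr)=T(s^{a+b}y_i)=sT(y_i)=sv_i.
$$

The condition that all $u_i$ lie in the $\bar K$-span of $I(L)$ is Zariski closed. By Steps 1 and 2 it holds on all of $S$, so by Step 3 it holds for $u=sv$.
\end{proof}

\begin{proof}(of Theorem \ref{t-big})
Since $K_{\bar F}$ is big, $V(rK_{X/Z}-A)\neq0$ for all large $r$. Take such an $r$ prime to $p$. By Proposition \ref{p-fixed} with $\epsilon=0$, the sections in $I(rK_{X/Z})$ define a birational map on $\bar F$. Now apply Lemma \ref{l-kappa} with $d=\dim F$.
\end{proof}

\subsection{Fibres with torsion canonical divisor}
Here the equation becomes homogeneous, and the form we want appears as an eigenvalue.

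\begin{proof}(of Theorem \ref{t-cy})
Pick a nonzero $w\in V(rK_{X/Z})$. By Lemma \ref{l-kappa} it is enough to show that some nonzero $\bar K$-multiple of $w$ is integral.

\emph{Step 1. The equations.}
The dimensions of the spaces $V(jrK_{X/Z}+A)$ are bounded by $h^0(W,A_W)$, where $A_W$ is the pushforward of $A|_{\bar F}$. So we can fix $j\ge0$ such that $L=jrK_{X/Z}+A$ satisfies $V(L+rK_{X/Z})=w\cdot V(L)$. For $c\in\bar K$ and homogeneous polynomials $\Phi_i$ of degree $q$, consider the equations
\begin{equation}\label{e-eigen}
c\,wu_i=T\bigl(w^a\,\Phi_i(u)\bigr),\qquad i=1,\dots,N,
\end{equation}
in $u\in V(L)^N$. Both sides lie in $V(L+rK_{X/Z})$. Again let $t\in\bar K^M$ list the coefficients of the $\Phi_i$.

For one value $t_0$ of $t$ there is an obvious solution. As $w^by_i\in V(qA)$, we can write $w^by_i=\Phi_i(v)$. Then $u=w^jv$ solves \eqref{e-eigen} with $c=1$, because $T(w^{a+jq+b}y_i)=w^{j+1}v_i$.

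\emph{Step 2. There is a solution with $t\in k^M$, $c\ne0$ and $u\neq0$.}
Take a basis of $V(L)$, and its product with $w$ as a basis of $V(L+rK_{X/Z})$. With $\lambda=c^q$, the $q$-th powers of the coordinates of \eqref{e-eigen} read
$$
\lambda x_l^q-\psi_l(x,t)=0,\qquad l=1,\dots,e,
$$
where $x=(x_1,\dots,x_e)$ and $\psi_l$ is homogeneous of degree $q$ in $x$ and linear in $t$. Let $\mathcal R(\lambda,t)$ be the resultant of these $e$ forms in $x$ \cite[Chapter IX, \S3]{La}. It vanishes exactly when there is a solution $x\neq0$. It is a homogeneous polynomial in $(\lambda,t)$ of some degree $\delta$, and $\mathcal R(\lambda,0)=\lambda^\delta$. So it is monic in $\lambda$. Since $\mathcal R(1,t_0)=0$, one of its lower coefficients is a nonzero polynomial in $t$. Choose $t\in k^M$ at which this coefficient does not vanish. Then $\mathcal R(\lambda,t)$ has a nonzero root $\lambda$, as required.

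Replacing $w$ by $\gamma w$, where $\gamma^b=c^q$, we may assume that $c=1$.

\emph{Step 3. The section $w$ is now integral.}
Fix a place and put $\mu_l=\max_i\|w^lu_i\|>0$ for $l\ge0$. For $l\ge1$, multiplying \eqref{e-eigen} by $w^{l-1}$ gives
$$
w^lu_i=T\bigl(w^{la+(l-1)b}\,\Phi_i(u)\bigr).
$$
Each monomial inside $T$ has its coefficient in $k$, and is a product of $a$ entries of $w^lu$ and $b$ entries of $w^{l-1}u$. By Lemma \ref{l-norm}, $\mu_l^q\le\mu_l^a\mu_{l-1}^b$, that is, $\mu_l\le\mu_{l-1}$. Therefore $|w|^l|u_i|\le\mu_0$ for all $l$ and $i$. As some $u_i$ is nonzero, $|w|\le1$.
\end{proof}

\section{Fibrations by elliptic surfaces}\label{s-ell}

\begin{prop}\label{p-surface}
Assume $p>3$, $\dim X=3$, $\dim Z=1$ and $\kappa(K_F)=1$. Then there are a smooth projective surface $Y$, a contraction $g\colon Y\to Z$ with smooth generic fibre $C$, and a nef $\Q$-divisor $P$ on $Y$ such that
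$$
\kappa(K_X)\ge\kappa(K_Y),\qquad \kappa(K_X)\ge\kappa(P+g^*K_Z),
$$
$$
K_{Y/Z}\cdot P\le P^2,\qquad P\cdot C>0.
$$
In intersection numbers, $C$ stands for a closed fibre of $g$.
\end{prop}
\begin{proof}
\emph{Step 1. The surface $Y$.}
Pluricanonical systems commute with extension of the ground field. So by \ref{ss-surf}(2) there is a contraction $F\to C$ onto a smooth curve over $K$, whose generic fibre is smooth of genus one. Let $g\colon Y\to Z$ be a smooth projective model of $C$, and $h\colon X\bir Y$ the induced map.

We prepare $h$ as in \cite[\S7]{Vi}. It contracts only finitely many prime divisors to points. Each of them induces a divisorial valuation of $k(Y)$, which is extracted by finitely many point blow-ups \cite[Lemma 2.45]{KM}. So after blowing up $Y$ we may assume that there are no such divisors. Next, an ideal sheaf on a smooth $3$-fold can be made invertible by blowing up smooth centres in the locus where it is not invertible \cite[Theorem 1.3]{Cu}. In this way we make $h$ a morphism without changing $F$ or $\kappa(K_X)$. Divisors which $h$ now maps to points are exceptional over the original $X$. Hence a rational pluricanonical form with no poles outside them is regular. We choose $A$ on this new $X$.

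Theorem \ref{t-cy}, applied to $h$, gives $\kappa(K_{X/Y})\ge0$ and $\kappa(K_X)\ge\kappa(K_Y)$.

\emph{Step 2. The divisor $D$.}
The generic fibre of $h$ has trivial canonical bundle, so we can choose the divisor $K_{X/Z}$ with no component dominating $Y$. Write
$$
K_{X/Z}=h^*D+E,
$$
where $D$ is the largest $\Q$-divisor on $Y$ for which $E$ is effective over the generic point of every curve $\Gamma\subset Y$. Thus for each $\Gamma$, some prime divisor mapping onto $\Gamma$ is not a component of $E$.

Let $G$ be a divisor on $Y$ and $l>0$. A nonzero rational function $\varphi$ which is regular on the generic fibre of $h$ lies in $k(Y)$. By the definition of $D$, the inequality $\divi\varphi+l(K_{X/Z}+h^*G)\ge0$ holds along all divisors mapping onto $\Gamma$ if and only if $\divi\varphi+l(D+G)\ge0$ holds along $\Gamma$. We use this three times.
\begin{itemize}
\item[(i)] With $G=g^*K_Z$, and by Step 1, it gives $\kappa(K_X)=\kappa(D+g^*K_Z)$.
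\item[(ii)] With $G=-K_{Y/Z}$, it gives $\kappa(D-K_{Y/Z})\ge0$, since $\kappa(K_{X/Y})\ge0$.
\item[(iii)] With $G=0$ and $\Gamma$ dominating $Z$, it gives $H^0(F,lK_F)=H^0(C,\lfloor lD\rfloor|_C)$. Hence $D\cdot C>0$, and $\dim V(lK_{X/Z})\to\infty$ as $l\to\infty$.
\end{itemize}

\emph{Step 3. $D$ is pseudo-effective.}
Apply the end of \ref{ss-surf} to the regular surfaces $X\times_Y\Spec\OO_{Y,\Gamma}$. We obtain a $\Q$-divisor $E'\ge0$, made of components of $E$ which map onto curves, such that $A+E'$ has degree zero on the generic fibre of $Q\to h(Q)$ for every such component $Q$ of $E$. For a $\Q$-divisor $B$ on $X$, define a numerical class on $Y$ by
$$
\rho(B)=h_*\bigl((A+E')\cdot B\bigr).
$$
If $Q$ is any component of $E$, then $\rho(Q)=0$. For every other prime divisor $Q$, the class $\rho(Q)$ is the sum of the effective classes $h_*(A\cdot Q)$ and $h_*(E'\cdot Q)$. So $\rho$ preserves effectivity, and $\rho(K_{X/Z})=dD$, where $d>0$ is the degree of $A$ on the generic fibre of $h$.

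Let $r$ be large and prime to $p$, and put $I_r=I(rK_{X/Z}+A)$. By Proposition \ref{p-fixed} with $\epsilon=1$ and by (iii),
\begin{equation}\label{e-growth}
\dim_{\bar K}(\bar K\cdot I_r)\ge\dim V(rK_{X/Z})\to\infty\quad\text{as }r\to\infty.
\end{equation}
A nonzero $u\in I_r$ is a section on a finite cover $\sigma\colon X'\to X$, as in \ref{ss-int}. It gives an effective divisor
$$
B_u=\frac{1}{\deg\sigma}\,\sigma_*\divi(u)\sim_\Q rK_{X/Z}+A.
$$
So $\rho(B_u)=rdD+\rho(A)$ is effective. Letting $r\to\infty$ shows that $D$ is pseudo-effective.

Let $D=P+R$ be the Zariski decomposition. Then (i) gives $\kappa(K_X)\ge\kappa(P+g^*K_Z)$, and (ii) gives $K_{Y/Z}\cdot P\le D\cdot P=P^2$.

\emph{Step 4. $P\cdot C>0$.}
Suppose not. By the Hodge index theorem, $P\equiv\tau C$ for some $\tau$. From $\tau D\cdot C=D\cdot P=P^2=0$ we get $\tau=0$, so $D\equiv R$. Take a divisor $H$ on $Y$ with $H-C$ ample. By \ref{ss-surf} there is $R'\ge0$, supported on $R$, such that $J=H+R'$ has degree zero on each component of $R$. Then $J$ is nef and $J\cdot D=0$.

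Put $\Sigma=\Supp E\cup h^{-1}(\Supp R)$. We have $J\cdot\rho(Q)\ge0$ for every prime divisor $Q$. If $Q\not\subset\Sigma$, then moreover
$$
J\cdot\rho(Q)\ge h^*J\cdot A\cdot Q\ge h^*C\cdot A\cdot Q,
$$
and the last number is the $A$-degree of $Q|_F$. For $0\ne u\in I_r$, let $G_u$ be the divisor of $u$ on $\bar F$, with the components lying over $\Sigma$ removed. Summing over the components of $B_u$ gives
$$
A\cdot G_u\le J\cdot\rho(B_u)=J\cdot\rho(A),
$$
a bound independent of $r$. Since $A$ is very ample, a member of $|G_u|$ has multiplicity at most $A\cdot G_u$ at any point of $\bar F$. So $h^0(\bar F,G_u)\le\binom{A\cdot G_u+2}{2}$ is bounded independently of $r$ and $u$.

Now choose $u$ whose order of vanishing is minimal, among elements of $I_r$, along each of the finitely many curves of $\bar F$ lying over $\Sigma$. This is possible because $I_r$ is not a finite union of proper $k$-subspaces. Then division by $u$ embeds $\bar K\cdot I_r$ in $H^0(\bar F,G_u)$. This contradicts \eqref{e-growth}.
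\end{proof}

\section{Proof of Theorem \ref{t-main}}

\begin{proof}(of Theorem \ref{t-main})
The cases $m=0,3$ are trivial, and there is nothing to prove unless $\kappa(K_F)\ge0$ and $\kappa(K_Z)\ge0$. If $K_F$ is big, apply Theorem \ref{t-big}. If $\kappa(K_F)=0$, apply Theorem \ref{t-cy}, with $r=1$ when $F$ is a curve and with $r=12$ when $F$ is a surface; see \ref{ss-surf}(1). The same two theorems prove $C_{2,1}$.

It remains to treat the case where $Z$ is a curve and $\kappa(K_F)=1$. Take $g\colon Y\to Z$, $C$ and $P$ from Proposition \ref{p-surface}. If $Z$ has genus at least two, or if $P^2>0$, then $P+g^*K_Z$ is nef with positive square. So $\kappa(K_X)\ge2$ and we are done.

Assume then that $Z$ is elliptic and $P^2=0$, so that $K_Y\cdot P\le0$. We must show $\kappa(K_X)\ge1$, and so we may assume $\kappa(K_Y)\le0$. This forces $\chi(\OO_Y)\ge0$. Indeed, if $\kappa(K_Y)=0$ this is \ref{ss-surf}(1). If $\kappa(K_Y)=-\infty$, then $C$ has genus zero by $C_{2,1}$, so $Y$ is birationally ruled over $Z$ and $\chi(\OO_Y)=0$.

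Let $j$ be large and divisible. Since $P\cdot C>0$, the bundle $\mathcal E=g_*\OO_Y(jP)$ has rank at least two, and $R^1g_*\OO_Y(jP)$ is a torsion sheaf. By Riemann--Roch on $Z$ and on $Y$,
$$
\deg\mathcal E=\chi(\mathcal E)\ge\chi(\OO_Y(jP))=\chi(\OO_Y)-\tfrac{j}{2}K_Y\cdot P\ge0.
$$
Lemma \ref{l-ell} gives $l$ with $h^0([l]^*\mathcal E)\ge2$. The base change of $Y$ along $[l]$ is integral, and by flat base change the pullback of $jP$ to it has two independent sections. Passing to its normalisation, we conclude that $\kappa(K_X)\ge\kappa(P)\ge1$.
\end{proof}

\end{document}
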